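\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eq#1{Eq.~(\ref{#1})}

\begin{document}

\title{Gluon-decay cascade and saturation: the exact convolution\\ and a sharp bound on the AA--pp exponent difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We convolute the $k_T$-factorized gluon spectrum with the multiplicity of the gluon-jet decay cascade, instead of evaluating the cascade at the saturation scale. For scaling spectra that fall with $p_T$ and are harder in AA than in pp collisions, we prove a sharp upper bound, valid for any cascade, on the resulting difference between the AA and pp energy exponents. For the running-coupling MLLA cascade the multiplicity reduces to one integral over Bessel functions, and the difference is strictly negative. Its high-energy form is derived without the two shape conditions. For the power-law cascade extracted from $e^+e^-$ data the difference is at most $0.008$, in place of the earlier estimate $0.036$, while ALICE measures $0.053\pm0.004$. In this framework the cascade therefore does not explain the data, and we derive a constraint on the effects that could.
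\end{abstract}

\section{Introduction}

The charged multiplicity per participant pair grows as $s^{\beta}$, faster in AA than in pp collisions \cite{alice10}. The current values are $\beta_{AA}=0.155\pm0.003$ and, for inelastic pp collisions, $\beta_{pp}=0.102\pm0.003$ \cite{alice25}. Levin and Rezaeian \cite{LR,R} attributed the difference to the decay of the produced gluons. They multiplied $Q_s^2$ by the jet multiplicity at the scale $Q_s$, and obtained an extra power $s^{0.036}$ for nuclei. Lappi \cite{Lappi} doubted that final-state effects are responsible, and proposed a faster growth of the nuclear saturation scale. Other saturation studies are numerical \cite{AD,DGLN} or concern the normalization of the pp data \cite{PF}. We know of no earlier bound on what the cascade can contribute once it is kept inside the momentum integral.

Here we obtain the optimal such bound, \eq{main}, together with the multiplicity formula that replaces the dimensional estimate of Refs.~\cite{LR,R}, \eq{exact}. The logarithm left out of that estimate turns out to be as large as the effect that was kept. It removes most of the difference for a power-law cascade, and for the QCD cascade the sign is reversed.

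\section{Main formalism and predictions}

As in Refs.~\cite{LR,R}, gluons are first produced and then decay independently, in vacuum. If a gluon of transverse momentum $p$ yields $n(p)$ hadrons, $k_T$ factorization \cite{KT} gives
\begin{align}
\frac{dN_h}{dy}&=C(s)\int\frac{d^2p}{p^2}\,\alpha_s(p)\,\Phi(p)\,n(p),\qquad
\Phi(p)=\int d^2r\,J_0(pr)\,\rho(r),\label{conv}\\
\rho(r)&=\int d^2b\,d^2b'\;\nabla_r^2N_G(x_1,r,b)\,\nabla_r^2N_G(x_2,r,b').\nonumber
\end{align}
Here $N_G$ is the gluon-dipole amplitude. The impact parameters are integrated independently for minimum-bias events, and $b'=b$ for head-on collisions. All factors taken to be independent of $p$ are collected in $C(s)$. These include the couplings at the saturation scale, the Jacobian to pseudo-rapidity, and the division by $\sigma_{in}$ or by the number of participant pairs. The $k_T$ factorization is not proved for two dense systems, so we shall also treat spectra of a different form.

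We adopt the geometric scaling assumed in Ref.~\cite{R}: $N_G$ depends on $x$ only through $r\,x^{-\lambda/2}$, with the same $\lambda$ for protons and nuclei. Its dependence on $r$ and $b$ is otherwise free. At $y=0$ this implies $\Phi=x^{-\lambda}F(p\,x^{\lambda/2})$. Following Ref.~\cite{MP}, define a reference scale by $Q\propto(\sqrt s/Q)^{\lambda/2}$, so that
\beq
\kappa\equiv\frac{d\ln Q}{d\ln s}=\frac{\lambda}{2(2+\lambda)}<\frac\lambda4 .
\eeq
Both $x=Q/\sqrt s$ and $x=p/\sqrt s$ are in use. We label them by $\xi=0$ and $\xi=\lambda$ respectively. With $\tau=\ln(p/\Lambda)$ and $L=\ln(Q/\Lambda)$, both give
\beq
\Phi=Q^2\,G(\tau-L),\qquad G(u)=e^{-\xi u}f(u),
\eeq
where $f(u)$ is proportional to $F$ at an argument proportional to $e^{(1+\xi/2)u}$. Hence $dN_h/dy=2\pi CQ^2M(L)$, with
\beq\label{M}
M(L)=\int_{\tau_0}^\infty d\tau\,\omega(\tau)\,G(\tau-L),\qquad \omega=\alpha_s\,n .
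\eeq
The lower limit $\tau_0$ is the infrared cutoff, common to both systems. The energy exponent is
\beq\label{beta}
\beta=c+\kappa\,(2+\nu),\qquad c=\frac{d\ln C}{d\ln s},\qquad \nu=\frac{d\ln M}{dL}.
\eeq
For $n=1$ and an infrared-finite integral, $\nu=0$ in both systems \cite{ASW}. The estimate of Ref.~\cite{R} is $c=0$, $\nu_{pp}=0$ and $\nu_{AA}=\delta$, where $n\propto p^\delta$ above about 1 GeV. With $\delta=0.65$ and $\kappa\simeq\lambda/4=0.055$, it gives $\beta_{AA}-\beta_{pp}=0.036$. Our task is to determine $\nu_{AA}-\nu_{pp}$ from \eq{M} itself.

We take $G$ smooth and vanishing at infinity, $\omega$ positive and piecewise smooth, and all integrals absolutely convergent. Define
\beq
H(\tau)=\int_{\tau_0}^\tau\omega,\qquad g(\tau)=\frac{H'(\tau)}{H(\tau)},
\eeq
with $H=0$ below $\tau_0$. An integration by parts gives $M=-\int du\,H(u+L)\,G'(u)$. Differentiating in $L$, we find
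\beq\label{avg}
\nu=\int g\,d\mu,\qquad d\mu(\tau)=-\frac{H(\tau)\,G'(\tau-L)}{M}\,d\tau,\qquad \int d\mu=1 .
\eeq
The exponent is thus an average of the logarithmic slope of $H$, and not of $n$. The two slopes are very different. Even where $n$ is constant, $g=1/(\tau-\tau_0)$ at fixed coupling.

Consider two positive spectra $G_1$ (pp) and $G_2$ (AA) such that
\begin{itemize}
\item[(i)] $G_1$ and $G_2$ are non-increasing;
\item[(ii)] $G_2/G_1$ is non-decreasing.
\end{itemize}
The first condition says that $p^2dN/d^2p$ does not rise with $p$. The second says that the AA spectrum is the harder one. It excludes a Cronin peak, which small-$x$ evolution is found to erase \cite{Cronin}. We verify both conditions in an explicit model below. Our main result is
\beq\label{main}
\boxed{\;\nu_2-\nu_1\;\le\;D\equiv\sup_{\tau'\ge\tau>\tau_0}\big[g(\tau')-g(\tau)\big].\;}
\eeq
The constant $D$ depends only on the cascade, the coupling and the cutoff, and it cannot be lowered.

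The proof uses standard tools of stochastic ordering \cite{SS}. Write $G_i(\tau)$ for $G_i(\tau-L)$. Let $P_i=\omega G_i/M_i$, which is the normalized distribution of the momentum of a hadron's parent gluon. Integrating by parts, the cumulative distribution of $\mu_i$ is
\beq
W_i(T)=\int_{\tau_0}^Td\mu_i=\int_{\tau_0}^\infty d\tau\,P_i(\tau)\,k_i(\tau),\qquad
k_i(\tau)=\Big[1-\frac{G_i(T)}{G_i(\tau)}\Big]\theta(T-\tau).
\eeq
By (ii), $k_2\le k_1$. By (i) applied to $G_1$, the function $k_1$ is non-increasing. Again by (ii), there is a point $\tau_c$ with $P_2\le P_1$ below it and $P_2\ge P_1$ above it. Since both $P_i$ integrate to one,
\beq\label{order}
W_2(T)-W_1(T)\le\int d\tau\,\big[P_2(\tau)-P_1(\tau)\big]\big[k_1(\tau)-k_1(\tau_c)\big]\le0 .
\eeq
By (i), both $\mu_i$ are probability measures. \eq{order} shows that their quantile functions $T_i=W_i^{-1}$ obey $T_2(q)\ge T_1(q)$. Therefore
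\beq
\nu_2-\nu_1=\int_0^1dq\,\big[g(T_2(q))-g(T_1(q))\big]\le D ,
\eeq
which is \eq{main}. To see that the bound is sharp in this class of spectra, take $G_i(\tau)=1/(1+e^{(\tau-\tau_i)/w})$ with $\tau_2\ge\tau_1>\tau_0$. These satisfy (i) and (ii), and $\nu_i\to g(\tau_i)$ as $w\to0$.

The same inequality also applies without geometric scaling. Suppose that the nuclear amplitude is the proton amplitude with $r\to Rr$, where $R>1$. Fixed-coupling Balitsky--Kovchegov evolution preserves this relation, because it is scale invariant. For $x=p/\sqrt s$, the AA spectrum at $s$ is then the pp spectrum at $s/R^2$, shifted by $\ln R$. Let $G_1,G_2$ now be the pp spectra at two energies, so that (ii) means hardening with energy. Integrating \eq{main} over the shift gives, at constant $C$ and for $s_2>s_1$,
\beq
\frac{N_{AA}(s_2)}{N_{AA}(s_1)}\le R^{D}\,\frac{N_{pp}(s_2/R^2)}{N_{pp}(s_1/R^2)},\qquad N\equiv\frac{dN_h}{dy}.
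\eeq

We now evaluate $D$, starting with the cascade that follows from QCD. In the Modified Leading Logarithmic Approximation (MLLA) \cite{DKMT}, the multiplicity of a gluon jet obeys
\beq\label{mlla}
n''+B\Big(\frac n\tau\Big)'=\frac{a_0}{\tau}\,n,\qquad n(\tau_0)=1,\quad n'(\tau_0)=-\frac B{\tau_0};
\eeq
see Eqs.~(15) and (26) of Ref.~\cite{LO}. Here $\tau_0=\ln(Q_0/\Lambda)>0$, and
\[
a_0=\frac{4N_c}{b_0},\qquad B=\frac1{b_0}\Big(\frac{11N_c}3+\frac{2n_f}{3N_c^2}\Big),\qquad b_0=\frac{11N_c-2n_f}{3},
\]
so that $a_0/\tau=2N_c\alpha_s/\pi$. We identify the hardness of the jet with $p$, and the cutoff of \eq{conv} with the cutoff $Q_0$ of the cascade. No separate mini-jet mass is then needed.

The weight $\alpha_sn$ in \eq{conv} is, up to a constant, the right-hand side of \eq{mlla}. Normalizing it as $\omega=a_0n/\tau$, one integration of \eq{mlla} gives $H=n'+Bn/\tau$. Substituting $n=\tau H'/a_0$, we get
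\beq\label{ode}
\tau H''+(1+B)H'=a_0H,\qquad H(\tau_0)=0,\quad H'(\tau_0)=a_0/\tau_0 .
\eeq
This is a Bessel equation. With $z=2\sqrt{a_0\tau}$ and $z_0=2\sqrt{a_0\tau_0}$, \eq{conv} becomes
\beq\label{exact}
\begin{split}
\frac{dN_h}{dy}&=\frac{\pi^2C}{N_c}\int_{Q_0}^\infty dp\,\Big(-\frac{\partial\Phi}{\partial p}\Big)\,H\Big(\ln\frac p\Lambda\Big),\\
H&=2a_0\Big(\frac{z_0}{z}\Big)^{B}\big[I_B(z)K_B(z_0)-K_B(z)I_B(z_0)\big].
\end{split}
\eeq
This form holds for any $\Phi$, scaling or not.

For this cascade $g$ is strictly decreasing. The argument is of the kind used to bound ratios of Bessel functions \cite{Segura}. From $(\tau^{1+B}H')'=a_0\tau^BH$, both $H$ and $H'$ are positive above $\tau_0$. \eq{ode} gives
\beq\label{ric}
g'=\frac{a_0-(1+B)g}{\tau}-g^2 .
\eeq
The right-hand side vanishes at
\[
g=g_*(\tau)=\frac{2a_0}{1+B+\sqrt{(1+B)^2+4a_0\tau}}
\]
and is negative for larger $g$. The solution starts at $g(\tau_0^+)=+\infty$. At a first meeting with $g_*$ we would need $(g-g_*)'\le0$, whereas $g'=0$ and $g_*'<0$ there. Hence $g>g_*$ and $g'<0$ for all $\tau>\tau_0$, so that $D=0$. Integrating \eq{avg} by parts and using \eq{order},
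\beq\label{neg}
\nu_{AA}-\nu_{pp}=\int_{\tau_0}^\infty dT\,g'(T)\,\big[W_1(T)-W_2(T)\big]<0 ,
\eeq
unless the two spectra are proportional above the cutoff. The boundary terms vanish because $W_i=O((T-\tau_0)^2)$ at threshold and $g\to0$ at infinity.

\emph{At equal $c$, the MLLA cascade thus makes the AA multiplicity grow more slowly than the pp multiplicity, at every energy.} The derivation of \eq{order} did not use the monotonicity of $G_2$. Therefore \eq{neg} also holds for a peaked spectrum $G_2$ that obeys (ii), as may occur in pA collisions.

At high energy, conditions (i) and (ii) can both be dropped. Take $\xi=0$. Assume only that $\Phi(0)>0$ and that $\int du\,e^{\epsilon|u|}|G'(u)|<\infty$ for some $\epsilon>0$. Define $Q_*$ and $L_*=\ln(Q_*/\Lambda)$ by
\beq\label{Qstar}
\ln Q_*=-\frac1{\Phi(0)}\int_0^\infty dp\,\frac{\partial\Phi}{\partial p}\ln p
=\frac{\int d^2r\,\rho(r)\ln(2e^{-\gamma_E}/r)}{\int d^2r\,\rho(r)} .
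\eeq
The second form follows from $\int_\eta^\infty J_0(pr)\,dp/p=\ln(2e^{-\gamma_E}/\eta r)+o(1)$ as $\eta\to0$. We shall show that
\begin{align}
\frac{dN_h}{dy}&=\frac{\pi^2C}{N_c}\,\Phi(0)\,H(L_*)\,\big[1+O(1/L_*)\big],\label{asy1}\\
\nu_{AA}-\nu_{pp}&=-\frac{\sqrt{a_0}}{2L_*^{3/2}}\,\ln\frac{Q_*^{AA}}{Q_*^{pp}}+O(L_*^{-2}).\label{asy2}
\end{align}
Since $\Phi(0)\propto\sigma_sQ_s^2$, with $\sigma_s$ the interaction area, \eq{asy1} is the corrected form of the estimate $\sigma_sQ_s^2\,n(Q_s)$. The function $n$ is replaced by $H$, and the dipole amplitudes fix its argument.

The large-$z$ expansion of \eq{exact}, followed by \eq{ric}, gives
\beq\label{gasy}
g=\sqrt{\frac{a_0}\tau}-\frac{2B+1}{4\tau}+O(\tau^{-3/2}),\qquad
g'=-\frac{\sqrt{a_0}}{2\tau^{3/2}}+O(\tau^{-2}).
\eeq
Differentiating \eq{ode} repeatedly then gives $H^{(j)}/H=(a_0/\tau)^{j/2}[1+O(\tau^{-1/2})]$. Normalize $G(-\infty)=1$ and measure $u$ from $\ln Q_*$. Then $\int uG'du=0$, and we put $m_2=-\int u^2G'du$.

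As $g$ decreases to zero, $H(L_*+u)\le H(L_*)e^{g(L_*)u}\le H(L_*)e^{\epsilon|u|/2}$ for large $L_*$. The same bound holds for $H'(L_*+u)$, up to a constant. The region $|u|>L_*/2$ therefore contributes only $O(e^{-\epsilon L_*/4})H(L_*)$ to $M$ and to $M'$. In the remaining region, Taylor's formula to second order gives
\beq
\frac{M}{H(L_*)}=1+\frac{a_0m_2}{2L_*}+O(L_*^{-3/2}),\qquad
\frac{M'}{H'(L_*)}=1+\frac{a_0m_2}{2L_*}+O(L_*^{-3/2}).
\eeq
The first relation proves \eq{asy1}. The shape-dependent term cancels in the ratio, so $\nu=g(L_*)+O(L_*^{-2})$. Together with \eq{gasy}, this proves \eq{asy2}.

We turn to the empirical cascade of Refs.~\cite{LR,R}, namely $n=\max\{1,(p/p_0)^\delta\}$. We use a fixed coupling, as the dimensional estimate does, and a cutoff $p>m$. Put $t=\ln(p/m)$ and $\ell=\ln(p_0/m)$. Move the factor $e^{-\xi\tau}$ from $G$ into the weight, and impose (i) and (ii) on $f$. This subtracts the same constant $\xi$ from both exponents.

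For $t<\ell$ the new weight has $g=\xi/(e^{\xi t}-1)$, which is decreasing and equals $1/t$ at $\xi=0$. For $t>\ell$ it obeys $g'=g(\delta-\xi-g)$, so $g$ tends monotonically to $\delta-\xi>0$. Hence, with $[X]_+=\max(X,0)$,
\beq\label{Dpow}
D=\Big[\delta-\frac{\xi}{1-e^{-\xi\ell}}\Big]_+\le\Big[\delta-\frac1\ell\Big]_+ .
\eeq
The value $\delta$ of Ref.~\cite{R} is recovered only for $\xi=0$ and $m\to0$. The reason is simple. Below the threshold $p_0$, the integral already grows as $\ln(Q/m)$, with slope at least $1/\ell$. The cascade replaces this slope by $\delta$, and does not add $\delta$ to it.

The parameters of Ref.~\cite{LR} are $\delta=0.65$, $p_0=0.85$ GeV and $m=0.12$--$0.14$ GeV. The value of $m$ most favourable to the cascade gives $\ell=1.96$. Then $D=0.139$ for $\xi=0$, and $D=0.021$ for $\xi=0.22$. Even the extreme choice $\delta=0.7$, $p_0=1$ GeV, $\xi=0$ gives only $D=0.23$.

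A smooth regulator, $1/p^2\to1/(p^2+m^2)$, changes little. For $\xi=0$ and $w=p^2/m^2$, the function $g=2w/[(1+w)\ln(1+w)]$ decreases to $0.498$ at $p_0$. Above $p_0$ we have $g'=g(\omega'/\omega-g)$ with $\delta\le\omega'/\omega\le\delta+0.04$. Thus $g$ stays between $0.498$ and $0.69$, and $D<0.2$.

The true spectrum in a dense--dense collision is softer in the infrared than \eq{conv} and needs no cutoff \cite{BLM}. For any infrared-finite scaling spectrum, $\nu$ is the average of $d\ln n/d\ln p$ over the parent distribution $P$. Hence $\nu_{AA}\le\delta$. If the pp spectrum is still given by \eq{conv} with non-increasing $f$, then \eq{avg} gives $\nu_{pp}\ge\xi+\inf g=\delta-D$. So the bound with $D$ from \eq{Dpow} survives for \emph{any} infrared-finite AA spectrum, without condition (ii).

Suppose next that both spectra are infrared finite, and that $n$ is any function with $0\le d\ln n/d\ln p\le\delta$. Let $Z$ be the ratio of the supremum to the infimum of $G_2/G_1$. If a set of momenta has odds $o$ under $P_1$, its odds under $P_2$ are at most $Zo$. Its two probabilities then differ by at most $Zo/(1+Zo)-o/(1+o)$, which is largest at $o=Z^{-1/2}$. Therefore
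\beq\label{tv}
\nu_{AA}-\nu_{pp}\le\delta\,\frac{\sqrt Z-1}{\sqrt Z+1}.
\eeq
For example, let the two spectra differ by a dilation $R$, with $dN/d^2p$ non-increasing and falling no faster than $p^{-4}$. Then $|G'/G|\le2$ and $Z\le R^4$. For $R^2\le6\simeq A^{1/3}$, the bound is at most $5\delta/7$.

It remains to check (i) and (ii) in a model with realistic geometry. Take $N_G=1-\exp[-r^2q^2(b)/4]$ \cite{GBW}. The Fourier transform of $\nabla^2N_G$ is $4\pi(k^2/q^2)e^{-k^2/q^2}$.

For a proton with $q^2=Q_p^2e^{-b^2/R_p^2}$, its integral over $b$ is $4\pi^2R_p^2e^{-k^2/Q_p^2}$. Minimum-bias collisions thus have $\Phi_{pp}\propto e^{-p^2/2Q_p^2}$. For a uniform spherical nucleus, $q^2=Q_A^2v$ with $v=(1-b^2/R_A^2)^{1/2}$. A Gaussian convolution gives, for head-on collisions,
\beq
\Phi_{AA}\propto\int_0^1dv\,v^2\chi(\zeta/v),\qquad \chi(\zeta)=\Big(1+\frac{\zeta^2}2\Big)e^{-\zeta},\qquad \zeta=\frac{p^2}{2Q_A^2}.
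\eeq
Since $0<-\chi'\le\chi$, condition (i) holds. Moreover $\chi(\zeta/v)$ increases with $v$, so
\beq
-\frac{d\ln\Phi_{AA}}{d\zeta}\le\frac{\int_0^1dv\,v\,\chi(\zeta/v)}{\int_0^1dv\,v^2\chi(\zeta/v)}\le\frac{\int_0^1dv\,v}{\int_0^1dv\,v^2}=\frac32 .
\eeq
Condition (ii) therefore holds whenever $Q_A^2\ge\frac32Q_p^2$. The relation $Q_A^2=\pi R_p^2T_A(0)Q_p^2$ of Ref.~\cite{LR} gives $Q_A^2\simeq2.2\,Q_p^2$ for lead, with $R_p^2=8$ GeV$^{-2}$ \cite{Lappi} and $R_A=6.6$ fm.

Table~\ref{tab} compares these results with the data. We treat the fitted exponents as local slopes, although the fits extend down to energies at which saturation is doubtful.

\begin{table}[h]
\centering
\begin{tabular}{lc}
\hline
 & $\beta_{AA}-\beta_{pp}$\\ \hline
Dimensional estimate \cite{LR,R} & $0.036$\\
Power-law cascade, $x=Q/\sqrt s$, \eq{Dpow} & $\le0.008$\\
Power-law cascade, $x=p/\sqrt s$, \eq{Dpow} & $\le0.0012$\\
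MLLA cascade, \eq{neg} & $<0$\\
Both spectra infrared finite, $R^2\le6$, \eq{tv} & $\le0.026$\\ \hline
ALICE \cite{alice25} & $0.053\pm0.004$\\ \hline
\end{tabular}
\caption{The exponent difference for $\delta=0.65$, $\kappa\le0.055$ and $c_{AA}=c_{pp}$.}
\label{tab}
\end{table}

This comparison does not rule out saturation. It shows that the difference must come from something that Ref.~\cite{R} held equal in the two systems. \eq{neg} compares two spectra at one energy, so it remains valid when each system scales with its own $\kappa$. Inserting it in \eq{beta}, we obtain
\beq\label{need}
c_{AA}-c_{pp}+(\kappa_A-\kappa_p)(2+\nu_{AA})\;>\;\beta_{AA}-\beta_{pp}=0.053\pm0.004 .
\eeq
If both $c$ vanish, \eq{beta} and \eq{neg} require $\kappa_A/\kappa_p>\beta_{AA}/\beta_{pp}=1.52\pm0.05$. The two parametrizations studied by Lappi \cite{Lappi} have $(\lambda_A,\lambda_p)=(0.31,0.20)$ and $(0.22,0.18)$, which give the ratios $1.48$ and $1.20$. Only the first is compatible with this requirement within errors.

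Alternatively, at a fixed transverse profile, the division of the pp yield by $\sigma_{in}$ contributes $d\ln\sigma_{in}/d\ln s$ to $c_{AA}-c_{pp}$. This is about $0.07$ between RHIC ($42$ mb) and the LHC ($68$ mb), which is enough to satisfy \eq{need}. The importance of this factor for geometric scaling was noted in Ref.~\cite{PF}.

In summary, we have evaluated the two-stage formula for hadron production with the cascade inside the momentum integral. Under conditions (i) and (ii), the exponent difference that it generates is bounded sharply by $\kappa D$. This is at most $0.008$ for the central parameters of the power-law cascade. For the MLLA cascade the difference is negative, and its high-energy value follows from \eq{asy2}. These statements concern independent decay in vacuum, and they do not constrain entropy produced by rescattering in the medium. Within that framework, the faster growth of the AA multiplicity requires a different normalization or a faster evolution of the nucleus, by at least the amount in \eq{need}.

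\end{document}
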